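\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dy}{\mathsf{d}_y}
\newcommand{\ve}{\varepsilon}
\newcommand{\tnu}{\tilde\nu}
\DeclareMathOperator{\vdiv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
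\numberwithin{equation}{section}

\begin{document}
\title[An elementary approach to the two-phase periodic Stokes flow]
{An elementary approach to well-posedness and stability for the two-phase periodic Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohme and Matioc proved that the horizontally periodic Stokes flow of two fluids of equal
viscosity, with surface tension and gravity, is well-posed in $\rH^r(\Ss)$ for $r\in(3/2,2)$,
and they determined when flat interfaces are stable. We give a short proof of both results,
valid for every $r>3/2$. Along the interface, the Stokeslet is a fixed logarithm plus a kernel
in the Banach algebra $\rH^{r-1/2}(\Ss^2)$. This leads to a one-sided Lipschitz estimate for
the evolution operator, and existence and smoothing follow by applying the estimate to a
solution and its translates. Neither nonlinear singular integral estimates, nor localization,
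nor semigroup theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ss:=\RR/2\pi\ZZ$, and let two immiscible fluids of the same viscosity $\mu>0$ fill the regions
\[
\Omega^\pm(t):=\{x=(x_1,x_2)\in\Ss\times\RR: x_2\gtrless f(t,x_1)\}
\]
on either side of the graph $\Gamma(t)$ of a function $f(t)$. When inertia is neglected,
their motion for $t>0$ obeys
\begin{subequations}\label{STOKES}
\begin{equation}\label{Stokes}
\left.
\begin{array}{rcll}
\mu\Delta v^\pm-\nabla q^\pm&=&0&\text{in $\Omega^\pm(t)$,}\\
\vdiv v^\pm&=&0&\text{in $\Omega^\pm(t)$,}\\{}
[v]&=&0&\text{on $\Gamma(t)$,}\\{}
[T_\mu(v,q)]\tnu&=&(\Theta x_2-\sigma\tilde\kappa)\tnu&\text{on $\Gamma(t)$,}\\
(v^\pm,q^\pm)(x)&\to&(\pm c_{1,\Gamma},0,\pm c_{2,\Gamma})&\text{as $x_2\to\pm\infty$,}\\
V_n&=&v\cdot\tnu&\text{on $\Gamma(t)$,}
\end{array}\right\}
\end{equation}
starting from
\begin{equation}\label{ic}
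f(0)=f_0.
\end{equation}
The limits in \eqref{Stokes}$_5$ are uniform in $x_1$. With $\langle\cdot\rangle$ denoting
the mean over $\Ss$, they are prescribed by
\begin{equation}\label{cinf}
c_{1,\Gamma}:=-\frac{\sigma}{2\mu}\Big\langle\frac{f'}{(1+f'^2)^{1/2}}\Big\rangle,\qquad
c_{2,\Gamma}:=-\frac{\Theta}{2}\langle f\rangle.
\end{equation}
\end{subequations}
Here $v^\pm$ is the velocity, $q^\pm$ is the pressure minus its hydrostatic part, and
$T_\mu(v,q):=-qI_2+\mu(\nabla v+(\nabla v)^\top)$. The interface has upward unit normal $\tnu$,
curvature $\tilde\kappa$, and normal velocity $V_n$, and $[\,\cdot\,]$ is the trace from above
minus the trace from below. Surface tension enters through $\sigma>0$. Gravity enters through
$\Theta\in\RR$, the gravitational acceleration times the difference between the lower and the
upper density.

Capillary Stokes flow in bounded geometries is treated in \cite{GP97} for one fluid and in
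\cite{PS16} for two. For asymptotically flat graphs without gravity, Matioc and Prokert
\cite{MP21,MP22} used hydrodynamic potentials to prove well-posedness in $\rH^r(\RR)$,
$r\in(3/2,2)$, the exponent $3/2$ being critical. The periodic problem with $\sigma=0$ is
studied in \cite{GGS25}. For the related Peskin problem we refer to \cite{LT19,MRS19}, and to
\cite{CHN26} for a theory in critical spaces.

The system \eqref{STOKES} was solved by B\"ohme and Matioc \cite{BM25}, who later allowed
different viscosities \cite{BM26}; see also the thesis \cite{Bo26}. They express the evolution
operator through several families of multilinear singular integrals, for which boundedness and
differentiability have to be established. They then localize its derivative, prove by a homotopy
argument that it generates an analytic semigroup, and apply the theory of fully nonlinear
parabolic equations from \cite{Lu95}. We are not aware of a proof that departs from this scheme.

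In this paper we replace the scheme by three short steps. We write the problem as
$\mathrm{d}f/\mathrm{d}t=\Psi(f)$ and let $\rho>3/2$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The divided difference of a function in $\rH^\rho(\Ss)$ lies in $\rH^{\rho-1/2}(\Ss^2)$,
which is an algebra because $\rho>3/2$. Consequently the interface velocity is a multiple of the
Hilbert transform of the unit tangent, plus a more regular term that depends smoothly on $f$.
\item Modulo compact operators, the symmetric part of the suitably normalized derivative of
$\Psi$ is multiplication by a negative function. This gives a one-sided Lipschitz estimate for
$\Psi$ in $\rH^{\rho-1/2}(\Ss)$.
\item We apply this estimate to $f$ and $f(\cdot+y)$ and integrate in $y$. The result is a
parabolic energy estimate in $\rH^r(\Ss)$ for $\rho\le r<\rho+1/2$, which yields existence,
smoothing, and decay.
\end{enumerate}

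These steps draw on known ideas. The reduction by a single-layer potential and the uniqueness
argument at fixed time are those of \cite{MP21,BM25}. Splitting off the Hilbert transform is the
small-scale decomposition of \cite{HLS94}, used for the Peskin problem in \cite{LT19,MRS19}.
The bound for divided differences is a weighted form of the Hilbert--Schmidt criterion for
Hankel operators \cite{Pe03}, and analytic dependence of layer potentials on the boundary is
known in Schauder spaces \cite{LR04}. Deriving regularity from a stability estimate and
translation invariance goes back at least to Kru\v{z}kov \cite{Kr70} and is close to nonlinear
interpolation \cite{Ta72,ABITZ}. What we contribute is the combination (a)--(c). Beyond basic
analysis, it uses only the rules for products and compositions in Sobolev spaces and the
Plemelj--Privalov theorem, both stated below.

For $r\in(3/2,2)$, the first theorem is \cite[Theorem~1.1]{BM25}.

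\begin{Theorem}\label{T:main}
Let $\Theta\in\RR$, $\mu,\sigma>0$, $r>3/2$, and $f_0\in\rH^r(\Ss)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \textup{(Well-posedness)} Problem \eqref{STOKES} has exactly one maximal solution
$(f,v^\pm,q^\pm)$, with existence time $T_+=T_+(f_0)\in(0,\infty]$, in the class
\[
f\in\rC([0,T_+),\rH^r(\Ss))\cap\rC^1([0,T_+),\rH^{r-1}(\Ss))
\]
and, for $0<t<T_+$,
\begin{gather*}
f(t)\in\rH^3(\Ss),\qquad
v^\pm(t)\in\rC^2(\Omega^\pm(t),\RR^2)\cap\rC^1(\overline{\Omega^\pm(t)},\RR^2),\\
q^\pm(t)\in\rC^1(\Omega^\pm(t))\cap\rC(\overline{\Omega^\pm(t)}).
\end{gather*}
\item \textup{(Parabolic smoothing)} The function $f$ is of class $\rC^\infty$ on $(0,T_+)\times\Ss$.
\item \textup{(Global existence)} If $f$ is bounded in $\rH^r(\Ss)$ on $[0,T]\cap[0,T_+)$
for every $T>0$, then $T_+=\infty$.
\end{enumerate}
\end{Theorem}

The flow conserves $\langle f\rangle$, and vertical shifts of the interface map solutions to
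solutions. The stability of flat interfaces thus reduces to that of $f=0$ under perturbations
of mean zero. The same method gives the following result, which for $r\in(3/2,2)$ is
\cite[Theorem~1.2]{BM25}.

\begin{Theorem}[Exponential stability/Instability]\label{T:stab}
Let $r>3/2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Suppose that $\sigma+\Theta>0$. Put $\vartheta_0:=(\sigma+\Theta)/(4\mu)$ if
$\sigma\ge\Theta$, and $\vartheta_0:=\sqrt{\sigma\Theta}/(2\mu)$ otherwise. For each
$\vartheta\in[0,\vartheta_0)$ there are $\delta,M>0$ such that $\|f_0\|_{\rH^r}<\delta$ and
$\langle f_0\rangle=0$ imply $T_+(f_0)=\infty$ and
\[
\|f(t)\|_{\rH^r}+\Big\|\frac{\mathrm{d}f}{\mathrm{d}t}(t)\Big\|_{\rH^{r-1}}
\le Me^{-\vartheta t}\|f_0\|_{\rH^r},\qquad t\ge0.
\]
\item If $\sigma+\Theta<0$, then $f=0$ is unstable: there is $\delta>0$ such that, for every
$a\neq0$, the solution with $f_0(\xi)=a\cos\xi$ satisfies $\|f(t)\|_{\rH^r}>\delta$ for some $t<T_+$.
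\end{enumerate}
\end{Theorem}

Outline: Section~\ref{S:2} and Appendix~\ref{S:A} determine $(v^\pm,q^\pm)$ from the interface.
Section~\ref{S:31} collects three facts about Fourier series. Steps (a), (b), and (c) occupy
Sections~\ref{S:32}, \ref{S:33}, and~\ref{S:34}, and the theorems are deduced in Section~\ref{S:35}.

\section{The fixed time problem}\label{S:2}

In this section $f\in\rH^3(\Ss)$ is fixed and we drop $t$ from the notation. Points
$x\in\Ss\times\RR$ are identified with $x_1+ix_2$, so that $\Gamma$ is parameterized by
$z(\xi):=\xi+if(\xi)$. We set
\begin{equation}\label{geom}
\omega:=(1+f'^2)^{1/2},\quad N:=(-f',1),\quad \tau:=\omega^{-1}(1,f'),\quad
G:=\Theta fN-\sigma\tau'.
\end{equation}
Since $\tau'=(\tilde\kappa\circ z)N$, we have
$G=\omega\,((\Theta x_2-\sigma\tilde\kappa)\tnu)\circ z\in\rH^1(\Ss)^2$. Integration by parts gives
\begin{equation}\label{means}
\langle G_1\rangle=0,\qquad \langle fG_1\rangle=\sigma\langle f'/\omega\rangle=-2\mu c_{1,\Gamma},
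\qquad\langle G_2\rangle=\Theta\langle f\rangle=-2c_{2,\Gamma}.
\end{equation}

The function
\[
\ell(x):=\ln|2\sin(x/2)|^2=\ln(2\cosh x_2-2\cos x_1)
\]
satisfies $\Delta\ell=4\pi\delta_0$ on $\Ss\times\RR$ and $(\partial_1-i\partial_2)\ell=\cot(x/2)$.
With $m(x):=x_2\cot(x/2)$, the periodic Stokeslet (cf. \cite{GGS25,BM25}) reads
\begin{equation}\label{UP}
\begin{aligned}
8\pi\,\cU&:=\ell I_2+x_2\begin{pmatrix}\partial_2\ell&-\partial_1\ell\\
-\partial_1\ell&-\partial_2\ell\end{pmatrix}
=\ell I_2-\begin{pmatrix}\im m&\re m\\ \re m&-\im m\end{pmatrix},\\
4\pi\,\cP&:=-\nabla\ell.
\end{aligned}
\end{equation}
From $x_2\Delta\ell=0$ and
$\Delta(x_2\partial_j\ell)=2\partial_2\partial_j\ell-4\pi\delta_{j2}\delta_0$ one reads off that
the columns $\cU^k$ of $\cU$ satisfy, as distributions,
\begin{equation}\label{fund}
\Delta\cU^k-\nabla\cP_k=\delta_0e_k,\qquad\vdiv\cU^k=0,\qquad k=1,2.
\end{equation}

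\begin{Theorem}\label{T:fixed}
For $f\in\rH^3(\Ss)$, the equations \eqref{Stokes}$_{1}$--\eqref{Stokes}$_{5}$ with
\eqref{cinf} have exactly one solution such that
\begin{equation}\label{class}
v^\pm\in\rC^2(\Omega^\pm,\RR^2)\cap\rC^1(\overline{\Omega^\pm},\RR^2),\qquad
q^\pm\in\rC^1(\Omega^\pm)\cap\rC(\overline{\Omega^\pm}).
\end{equation}
It is given by
\begin{equation}\label{vq}
v(x)=\frac1\mu\int_\Ss\cU(x-z(\eta))G(\eta)\dd\eta,\qquad
q(x)=\int_\Ss\cP(x-z(\eta))\cdot G(\eta)\dd\eta,
\end{equation}
where the first formula also holds on $\Gamma$. Moreover, $\langle N\cdot(v\circ z)\rangle=0$.
\end{Theorem}

\begin{proof}
Let $F$ be the vector measure $\phi\mapsto\int_\Ss\phi(z(\eta))G(\eta)\dd\eta$. If $(v,q)$ is of
class \eqref{class} and $[v]=0$, then $\nabla v$ has no singular part on $\Gamma$. By Gauss'
theorem, the part of $\vdiv T_\mu(v,q)$ carried by $\Gamma$ is $[T_\mu(v,q)]\tnu$ times arclength.
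For such pairs, \eqref{Stokes}$_1$, \eqref{Stokes}$_2$, and \eqref{Stokes}$_4$ are therefore
equivalent to
\begin{equation}\label{distr}
\mu\Delta v-\nabla q=F,\qquad\vdiv v=0\qquad\text{in $\mathcal{D}'(\Ss\times\RR)$.}
\end{equation}

\noindent{\bf Uniqueness.} The difference $(v,q)$ of two solutions satisfies \eqref{distr} with
$F=0$ and vanishes at infinity. Taking the divergence shows that $q$ is harmonic, so $q=0$ by
the maximum principle. Then $v$ is harmonic, so $v=0$.\smallskip

\noindent{\bf Existence.} The pair \eqref{vq} is the convolution of $(\cU/\mu,\cP)$ with $F$ and
solves \eqref{distr} by \eqref{fund}. By Lemma~\ref{L:A} it is of class \eqref{class}, and $v$ is
continuous across $\Gamma$. Hence \eqref{Stokes}$_1$--\eqref{Stokes}$_4$ hold. As
$x_2\to\pm\infty$, both $\ell(x)-|x_2|$ and its gradient decay exponentially, so that
\[
4\pi\,\cU(x)=\operatorname{diag}(\pm x_2,0)+o(1),\qquad 4\pi\,\cP(x)=(0,\mp1)+o(1).
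\]
Since $\langle G_1\rangle=0$, we get $v\to(\mp\langle fG_1\rangle/(2\mu),0)$ and
$q\to\mp\langle G_2\rangle/2$. By \eqref{means}, this is \eqref{Stokes}$_5$. Finally, the flux of
$v$ through $\Gamma$ equals its flux through $\{x_2=L\}$ for large $L$, and the latter tends to
$0$ as $L\to\infty$.
\end{proof}

\section{The evolution problem}\label{S:3}

\subsection{Divided differences, kernels, and commutators}\label{S:31}
For $k\in\ZZ^d$ put $|k|_*:=\max\{1,|k|\}$. On $\rH^s(\Ss^d)$, $d=1,2$, we use
\[
(u,h)_s:=\sum_{k\in\ZZ^d}|k|_*^{2s}\,\widehat u(k)\overline{\widehat h(k)},\qquad
\|u\|_s^2:=(u,u)_s,
\]
where $\widehat u(0)$ is the mean of $u$, and we abbreviate $\rH^s:=\rH^s(\Ss)$. The pairing
extends by $|(u,h)_{s-1/2}|\le\|u\|_{s-1}\|h\|_s$. On $\Ss$, let $\Lambda$, $H$, and $P_n$ be the
Fourier multipliers with symbols $|k|_*$, $-i\sign k$, and $\mathbf{1}_{\{|k|\le n\}}$. Thus $H$ is
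the Hilbert transform, and
\[
u'=-H\Lambda u,\qquad H^*=-H,\qquad H^2u=-u+\langle u\rangle .
\]

We use the following standard fact; see \cite[Chapters~4 and~5]{RS96}.
\begin{enumerate}[label=(S),leftmargin=*]
\item If $s>d/2$, then $\rH^s(\Ss^d)$ is a Banach algebra embedded in $\rC(\Ss^d)$. If $\Phi$ is
smooth on an open set $O\subset\RR^n$, then $u\mapsto\Phi(u)$ is a smooth map from the open set
$\{u\in\rH^s(\Ss^d)^n:u(\Ss^d)\subset O\}$ to $\rH^s(\Ss^d)$, with derivative $h\mapsto\Phi'(u)h$.
\end{enumerate}

For $u\in\rC^1(\Ss,\CC)$ and $K\in\rL^2(\Ss^2)$ we define
\[
Du(\xi,\eta):=\frac{u(\xi)-u(\eta)}{e^{i\xi}-e^{i\eta}},\qquad
K[\varphi](\xi):=\frac1{2\pi}\int_\Ss K(\xi,\eta)\varphi(\eta)\dd\eta,
\]
with $Du(\xi,\xi):=-ie^{-i\xi}u'(\xi)$ by continuity.

\begin{Lemma}\label{L:fourier}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For $\rho>3/2$, the map $D:\rH^\rho\to\rH^{\rho-1/2}(\Ss^2)$ is bounded.
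\item For $a,b\ge0$ we have $\|K[\varphi]\|_b\le\|K\|_{a+b}\|\varphi\|_{-a}$.
\item Let $s>1/2$ and $\alpha\in\rH^s$. Regard $\alpha$ as a multiplication operator and set
$\alpha^\sharp:=\Lambda^s\alpha\Lambda^{-s}$. Then $\alpha^\sharp-\alpha$ and $H\alpha-\alpha H$
are compact on $\rL^2(\Ss)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By the formula for geometric sums, $D(e^{ik\,\cdot})$ is, up to sign, a sum of $|k|$ distinct
exponentials $e^{i(j\xi+l\eta)}$ with $j+l=k-1$ and $|j|,|l|\le|k|$. No exponential occurs for two
values of $k$. Hence
\[
\|Du\|_{\rho-1/2}^2\le\sum_k|k|\,(2|k|)^{2\rho-1}|\widehat u(k)|^2\le2^{2\rho-1}\|u\|_\rho^2.
\]

(ii) The $j$th Fourier coefficient of $K[\varphi]$ is $\sum_l\widehat K(j,-l)\widehat\varphi(l)$.
Apply the Cauchy--Schwarz inequality and $|j|_*^b|l|_*^a\le|(j,l)|_*^{a+b}$.

(iii) By (S), both operators depend linearly and continuously on $\alpha\in\rH^s$ in the norm of
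$\cL(\rL^2)$. It therefore suffices to take $\alpha=e^{ij\xi}$. Then they map $e^{ik\xi}$ to
$e^{i(k+j)\xi}$ multiplied by
\[
|k+j|_*^s|k|_*^{-s}-1\qquad\text{and}\qquad i\sign k-i\sign(k+j),
\]
respectively. Both factors tend to $0$ as $|k|\to\infty$.
\end{proof}

\subsection{The reformulation of the Stokes problem}\label{S:32}
Let $\rho>3/2$ and $f\in\rH^\rho$. We keep the notation \eqref{geom}, so that now
$G\in(\rH^{\rho-2})^2$, and we set $w(\xi):=e^{iz(\xi)}=e^{i\xi-f(\xi)}$. The map $w$ is injective
on $\Ss$ and $w'\neq0$. Hence $Dw$ has no zero on $\Ss^2$.

For $\xi\ne\eta$ and $x=z(\xi)-z(\eta)$ we have
\[
|2\sin(x/2)|^2=\frac{|w(\xi)-w(\eta)|^2}{|w(\xi)w(\eta)|},\qquad
\cot(x/2)=i\,\frac{w(\xi)+w(\eta)}{w(\xi)-w(\eta)}.
\]
It follows that $\ell(x)=\ell(\xi-\eta)+\ell_f(\xi,\eta)$ and $m(x)=m_f(\xi,\eta)$, where
\[
\ell_f:=\ln|Dw|^2+f(\xi)+f(\eta),\qquad m_f:=i\,(w(\xi)+w(\eta))\frac{Df}{Dw}.
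\]
Inserting this into \eqref{UP}, we obtain
\begin{equation}\label{split}
8\pi\,\cU(z(\xi)-z(\eta))=\ell(\xi-\eta)I_2+K_f(\xi,\eta)
\end{equation}
with
\[
K_f:=\ell_fI_2-\begin{pmatrix}\im m_f&\re m_f\\ \re m_f&-\im m_f\end{pmatrix}.
\]
Since $\ell(\xi)=-\sum_{k\neq0}|k|^{-1}e^{ik\xi}$, the kernel $\ell(\xi-\eta)$ acts as
$\varphi\mapsto-\Lambda^{-1}(\varphi-\langle\varphi\rangle)$. Therefore, if $f\in\rH^3$, the trace
$v\circ z$ of the velocity \eqref{vq} equals
\begin{equation}\label{V}
V(f):=\frac1{4\mu}\big(-\sigma H\tau+R(f)\big),\qquad
R(f):=K_f[G]-\Theta\Lambda^{-1}\big(fN-\langle fN\rangle\big).
\end{equation}
As $V_n=\omega^{-1}\partial_tf$ and $\tnu\circ z=\omega^{-1}N$, the kinematic condition
\eqref{Stokes}$_6$ becomes
\begin{equation}\label{ev}
\frac{\mathrm{d}f}{\mathrm{d}t}=\Psi(f),\qquad\text{where}\quad\Psi(f):=N\cdot V(f).
\end{equation}
The next result shows that these formulas make sense on all of $\rH^\rho$.

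\begin{Proposition}\label{P:smooth}
Let $\rho>3/2$. Then $R\in\rC^\infty(\rH^\rho,(\rH^b)^2)$ for some $b>\rho-1$, and
$\Psi\in\rC^\infty(\rH^\rho,\rH^{\rho-1})$. Moreover, for $f\in\rH^\rho$ and $y\in\RR$,
\begin{equation}\label{inv}
\langle\Psi(f)\rangle=0,\qquad\Psi(f(\cdot+y))=\Psi(f)(\cdot+y).
\end{equation}
\end{Proposition}

\begin{proof}
By (S) with $d=1$, the maps $f\mapsto w\in\rH^\rho$, $f\mapsto\tau,N,fN\in(\rH^{\rho-1})^2$, and
$f\mapsto G\in(\rH^{\rho-2})^2$ are smooth. Since $\rho-1/2>1$ and $Dw$ has no zero,
Lemma~\ref{L:fourier}~(i) and (S) with $d=2$ show that
\[
[f\mapsto K_f]\in\rC^\infty\big(\rH^\rho,\rH^{\rho-1/2}(\Ss^2)^{2\times2}\big).
\]
Put $a:=\max\{0,2-\rho\}<1/2$ and $b:=\rho-1/2-a\in(\rho-1,\rho)$. Then
$\rH^{\rho-2}\hookrightarrow\rH^{-a}$, and Lemma~\ref{L:fourier}~(ii) gives the claim for $R$.
The claim for $\Psi$ follows because $\rH^{\rho-1}$ is an algebra. For smooth $f$, the identities
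\eqref{inv} follow from Theorem~\ref{T:fixed} and \eqref{vq}. They extend by density.
\end{proof}

\subsection{The Fr\'echet derivative}\label{S:33}
The parabolic character of \eqref{ev} enters the proof of Theorem~\ref{T:main} only through the
following estimate.

\begin{Proposition}\label{P:key}
Let $\rho>3/2$ and let $\cK\subset\rH^\rho$ be compact. There are $c,C>0$ such that, for all
$f,\tilde f\in\cK$,
\begin{equation}\label{key}
\big(\Psi(\tilde f)-\Psi(f),\tilde f-f\big)_{\rho-1/2}
\le-c\|\tilde f-f\|_\rho^2+C\|\tilde f-f\|_{\rho-1/2}^2.
\end{equation}
\end{Proposition}

\begin{proof}
We first fix $f\in\rH^\rho$ and find $c,C>0$ such that
\begin{equation}\label{garding}
(\partial\Psi(f)h,h)_{\rho-1/2}\le-c\|h\|_\rho^2+C\|h\|_{\rho-1/2}^2,\qquad h\in\rH^\rho.
\end{equation}
The derivatives of $N$ and $\tau$ in the direction $h$ are $(-h',0)$ and $\omega^{-3}Nh'$.
With $V=V(f)$ we thus have
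\begin{equation}\label{der}
\partial\Psi(f)h=-V_1h'-\frac\sigma{4\mu}N\cdot H[\omega^{-3}Nh']+\frac1{4\mu}N\cdot\partial R(f)h.
\end{equation}
The last term is a compact operator from $\rH^\rho$ to $\rH^{\rho-1}$, because $b>\rho-1$ in
Proposition~\ref{P:smooth}.

Consider $B:=\Lambda^{\rho-1}\partial\Psi(f)\Lambda^{-\rho}\in\cL(\rL^2)$, and write $\equiv$ for
equality modulo compact operators on $\rL^2$. We use $(\Lambda^{-\rho}u)'=-\Lambda^{1-\rho}Hu$,
Lemma~\ref{L:fourier}~(iii) with $s=\rho-1$, and $|N|^2=\omega^2$ to get
\[
B\equiv V_1^\sharp H+\frac\sigma{4\mu}\sum_{j=1}^2N_j^\sharp H(\omega^{-3}N_j)^\sharp H
\equiv V_1H+\frac\sigma{4\mu\omega}H^2\equiv V_1H-\frac\sigma{4\mu\omega}.
\]
Since $V_1H+(V_1H)^*=V_1H-HV_1\equiv0$, there is a compact operator $S$ with
\[
\frac{B+B^*}2=-\frac\sigma{4\mu\omega}+S.
\]
Let $3c:=\min\sigma/(4\mu\omega)>0$, and choose $n$ with $\|S(1-P_n)\|_{\cL(\rL^2)}\le c$.
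Young's inequality gives
\[
(Bu,u)_0\le-2c\|u\|_0^2+\|SP_nu\|_0\|u\|_0\le-c\|u\|_0^2+C\|u\|_{-1/2}^2.
\]
For $u=\Lambda^\rho h$ this is \eqref{garding}.

By continuity of $\partial\Psi$, the estimate \eqref{garding} persists, with $c/2$ in place of
$c$, in a neighborhood of $f$. Hence it holds with uniform constants on the compact set
$\{f+\theta(\tilde f-f):f,\tilde f\in\cK,\ 0\le\theta\le1\}$. Taking $h=\tilde f-f$ and
integrating over $\theta$ proves \eqref{key}.
\end{proof}

\subsection{Comparison with translates}\label{S:34}
For an interval $I$ let
\[
X^\rho(I):=\rC(I,\rH^\rho)\cap\rC^1(I,\rH^{\rho-1}).
\]
If $h\in X^\rho(I)$, then
\begin{equation}\label{chain}
\frac12\ddt\|h\|_{\rho-1/2}^2=\Big(\frac{\mathrm{d}h}{\mathrm{d}t},h\Big)_{\rho-1/2},
\end{equation}
as one sees by writing the increment of the squared norm as
$(h(t')-h(t),h(t')+h(t))_{\rho-1/2}$.

Next put $\dy u:=u(\cdot+y)-u$. For $0<\theta<1$, scaling gives
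$\int_\RR|e^{iky}-1|^2|y|^{-1-2\theta}\dd y=c_\theta|k|^{2\theta}$ with $0<c_\theta<\infty$. Hence
\begin{equation}\label{gagl}
\int_\RR\|\dy u\|_s^2\,\frac{\mathrm{d}y}{|y|^{1+2\theta}}
=c_\theta\|u-\langle u\rangle\|_{s+\theta}^2,\qquad u\in\rH^s,
\end{equation}
where both sides may be infinite.

\begin{Lemma}\label{L:transl}
Let $3/2<\rho\le r<\rho+1/2$, and let $P$ be the identity or one of the projections $P_n$.
Suppose that $f\in X^\rho([0,T])$ satisfies
\[
Pf=f,\qquad\frac{\mathrm{d}f}{\mathrm{d}t}=P\Psi(f),\qquad f(0)\in\rH^r,
\]
and that \eqref{key} holds, with fixed $c\ge0$ and $C\in\RR$, for all pairs $f(t)$,
$f(t)(\cdot+y)$. Then $f\in X^r([0,T])$, the mean $\langle f\rangle$ is constant, and
\begin{equation}\label{apriori}
\|f(t)-\langle f\rangle\|_r\le e^{Ct}\|f(0)-\langle f\rangle\|_r,\qquad 0\le t\le T.
\end{equation}
If $c>0$, then also $f\in\rL^2((0,T),\rH^{r+1/2})$.
\end{Lemma}

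The hypothesis involving \eqref{key} is always met for some $c,C>0$, since the translates of the
$f(t)$, $0\le t\le T$, form a compact subset of $\rH^\rho$.

\begin{proof}
By \eqref{inv}, the mean is constant and $f(\cdot+y)$ solves the same equation as $f$. As $P$ is
symmetric and $P\dy f=\dy f$, it follows from \eqref{chain} and \eqref{key} that
\[
\frac12\ddt\|\dy f\|_{\rho-1/2}^2+c\|\dy f\|_\rho^2\le C\|\dy f\|_{\rho-1/2}^2.
\]
Consequently,
\begin{equation}\label{dy}
e^{-2Ct}\|\dy f(t)\|_{\rho-1/2}^2+2c\int_0^te^{-2Ct'}\|\dy f(t')\|_\rho^2\dd t'
\le\|\dy f(0)\|_{\rho-1/2}^2.
\end{equation}
Let $\theta:=r-\rho+1/2\in[1/2,1)$ and integrate \eqref{dy} against $|y|^{-1-2\theta}\dd y$.
By \eqref{gagl}, this gives \eqref{apriori} and, for $c>0$, the bound in $\rL^2((0,T),\rH^{r+1/2})$.

Moreover,
\[
c_\theta\|f(t')-f(t)\|_r^2
=\int_\RR\|\dy f(t')-\dy f(t)\|_{\rho-1/2}^2\,\frac{\mathrm{d}y}{|y|^{1+2\theta}}.
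\]
The integrand tends to $0$ as $t'\to t$. By \eqref{dy}, it is dominated by the integrable
function $4e^{2|C|T}\|\dy f(0)\|_{\rho-1/2}^2|y|^{-1-2\theta}$. Thus $f\in\rC([0,T],\rH^r)$, and
the equation gives $f\in\rC^1([0,T],\rH^{r-1})$.
\end{proof}

\subsection{Proof of the main results}\label{S:35}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We solve \eqref{ev} first and return to \eqref{STOKES} at the end.\smallskip

\noindent{\bf Uniqueness.} Let $f,\tilde f\in X^r([0,T])$ solve \eqref{ev}. Their orbits are
compact in $\rH^r$, so \eqref{chain} and Proposition~\ref{P:key} give
$\|\tilde f(t)-f(t)\|_{r-1/2}\le e^{Ct}\|\tilde f(0)-f(0)\|_{r-1/2}$.\smallskip

\noindent{\bf Existence.} Let $M>0$ and $\|f_0\|_r\le M$. Fix $\rho$ with
$\max\{3/2,r-1/2\}<\rho<r$. The ball $\cK:=\{u:\|u\|_r\le2M\}$ is compact in $\rH^\rho$ and
invariant under translations. Let $C>0$ be the corresponding constant in \eqref{key}, and choose
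$T=T(M)>0$ with $e^{CT}<2$. Consider the ordinary differential equations
\[
\frac{\mathrm{d}f_n}{\mathrm{d}t}=P_n\Psi(f_n),\qquad f_n(0)=P_nf_0,\qquad n\ge1,
\]
in the finite-dimensional spaces $P_n\rH^r$. As long as $f_n$ stays in $\cK$ and $t\le T$,
Lemma~\ref{L:transl} gives $\|f_n(t)\|_r\le e^{Ct}M<2M$. Hence $f_n$ exists on $[0,T]$ and takes
values in $\cK$.

The set $\Psi(\cK)$ is bounded in $\rH^{\rho-1}$, so the $f_n$ are uniformly Lipschitz with values
in $\rH^{\rho-1}$. By interpolation with the bound in $\rH^r$, they are equicontinuous with values
in $\rH^\rho$. The Arzel\`a--Ascoli theorem provides a subsequence converging in
$\rC([0,T],\rH^\rho)$ to some $f$, and dominated convergence yields
\[
f(t)=f_0+\int_0^t\Psi(f(t'))\dd t'\qquad\text{in $\rH^{\rho-1}$.}
\]
Thus $f\in X^\rho([0,T])$ solves \eqref{ev}, and Lemma~\ref{L:transl} shows that $f\in X^r([0,T])$.

By uniqueness, the local solutions combine into a maximal solution $f\in X^r([0,T_+))$. If
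$T_+<\infty$ and $\|f(t)\|_r\le M$ for all $t<T_+$, then restarting at a time $t>T_+-T(M)$ extends
$f$ beyond $T_+$, which is impossible. This proves~(iii).\smallskip

\noindent{\bf Smoothing.} Suppose that $f\in X^s((0,T_+))$ for some $s\ge r$. Applied on compact
subintervals with both exponents equal to $s$, Lemma~\ref{L:transl} shows that
$f(t_0)\in\rH^{s+1/2}$ for almost every $t_0\in(0,T_+)$. Starting at such a time and applying the
lemma with the exponents $s$ and $s+1/4$, we get $f\in X^{s+1/4}([t_0,T_+))$. Since $t_0$ may be
arbitrarily small, $f\in X^{s+1/4}((0,T_+))$. By induction, $f\in\rC^1((0,T_+),\rH^s)$ for all $s$.
The equation \eqref{ev} and Proposition~\ref{P:smooth} then give $f\in\rC^k((0,T_+),\rH^s)$ for all
$k$ and $s$, which proves~(ii).\smallskip

\noindent{\bf The Stokes problem.} In particular, $f(t)\in\rH^3$ for $t>0$. Defining
$(v^\pm,q^\pm)(t)$ by Theorem~\ref{T:fixed}, we obtain a solution of \eqref{STOKES} in the class
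stated in (i). Conversely, for any solution of \eqref{STOKES} in that class, $(v^\pm,q^\pm)$ is
given by \eqref{vq}. Its interface therefore solves \eqref{ev} for $t>0$, and by continuity for
$t=0$. This proves~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stab}]
At $f=0$ we have $K_f=0$, $G=0$, and $V=0$. By \eqref{V} and \eqref{der}, $\Psi(0)=0$, and on
functions of mean zero $A:=\partial\Psi(0)$ is the Fourier multiplier with symbol $-\lambda_k$, where
\[
\lambda_k:=\frac1{4\mu}\Big(\sigma|k|+\frac\Theta{|k|}\Big),\qquad k\ne0.
\]
For each $\ve>0$, the continuity of $\partial\Psi$ provides $\delta>0$ such that
\begin{equation}\label{near}
\|\Psi(\tilde f)-\Psi(f)-A(\tilde f-f)\|_{r-1}\le\ve\|\tilde f-f\|_r
\qquad\text{if $\|f\|_r,\|\tilde f\|_r\le\delta$.}
\end{equation}
All solutions considered below have mean zero.

(i) We have $\lambda_k\ge\vartheta_0$. For $\sigma\ge\Theta$ this follows from
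$4\mu(\lambda_k-\lambda_1)=(|k|-1)(\sigma-\Theta/|k|)$, and for $\sigma<\Theta$ from the
arithmetic-geometric mean inequality. Since $\lambda_k/|k|\to\sigma/(4\mu)$, there is $\ve>0$ with
$\lambda_k-\vartheta\ge\ve|k|$ for all $k\neq0$. Take $\delta$ from \eqref{near}. Then \eqref{key}
holds with $\rho=r$, $c=0$, and $C=-\vartheta$ for all $f,\tilde f$ of mean zero and norm at most
$\delta$. By Lemma~\ref{L:transl},
\[
\|f(t)\|_r\le e^{-\vartheta t}\|f_0\|_r
\]
as long as the norm of the solution has not exceeded $\delta$. If $\|f_0\|_r<\delta$, the norm
therefore never reaches $\delta$, and $T_+=\infty$ by Theorem~\ref{T:main}~(iii). Finally,
\eqref{near} gives $\|\Psi(f(t))\|_{r-1}\le(\|A\|+\ve)\|f(t)\|_r$, which bounds the time derivative.

(ii) We use a Lyapunov function of Chetaev type. Now $\Theta<0$, so $\lambda_k$ increases strictly
with $|k|$, and $\lambda_1<0$. Choose $\gamma>0$ with $\lambda_1<-\gamma<\lambda_2$, then $\ve>0$
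with $|\lambda_k+\gamma|\ge\ve|k|$ for all $k\ne0$, and then $\delta$ from \eqref{near}. Let $J$ be
the multiplier with symbol $1$ for $|k|=1$ and $-1$ otherwise, and put $Q:=(Jf,f)_{r-1/2}$.
The symbol of $J(A-\gamma)$ is $|\lambda_k+\gamma|$. As in \eqref{chain}, we obtain, whenever
$\|f\|_r\le\delta$,
\[
\frac12\frac{\mathrm{d}Q}{\mathrm{d}t}-\gamma Q
=(J(A-\gamma)f,f)_{r-1/2}+(J(\Psi(f)-Af),f)_{r-1/2}\ge\ve\|f\|_r^2-\ve\|f\|_r^2=0.
\]
For $f_0=a\cos\xi$ with $a\ne0$ we have $Q(0)>0$. If $\|f(t)\|_r\le\delta$ for all $t<T_+$, then
$T_+=\infty$ and $\delta^2\ge Q(t)\ge e^{2\gamma t}Q(0)$ for all $t\ge0$, a contradiction.
\end{proof}

\appendix
\section{Regularity of the potentials up to the interface}\label{S:A}

We recall the Plemelj--Privalov theorem \cite[Chapter~2]{Mu53}: if $\Sigma\subset\CC$ is a regular
Jordan curve of class $\rC^1$ and $\psi$ is H\"older continuous on $\Sigma$, then
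$W\mapsto\int_\Sigma\psi(w)(W-w)^{-1}\dd w$ extends continuously to $\Sigma$ from either side.

\begin{Lemma}\label{L:A}
For $f\in\rH^3(\Ss)$, the pair \eqref{vq} satisfies \eqref{class}, and the integral defining $v$
is continuous on $\Ss\times\RR$.
\end{Lemma}

\begin{proof}
Let $\zeta(x):=\cot(x/2)$, and for $\kappa\in\{\ell,m,\zeta\}$ set
\[
Z_\kappa[\varphi](x):=\int_\Ss\kappa(x-z(\eta))\varphi(\eta)\dd\eta.
\]
These functions are smooth off $\Gamma$. By \eqref{UP}, $q$ is a linear combination of real and
imaginary parts of the $Z_\zeta[G_j]$, and the components of $v$ are such combinations of the
$Z_\ell[G_j]$ and $Z_m[G_j]$. Let $\varphi\in\rH^1(\Ss)\subset\rC^{1/2}(\Ss)$.

With $w=e^{iz}$ we have
\[
Z_\zeta[\varphi](x)=2\pi i\langle\varphi\rangle
+2\int_\Ss\frac{(\varphi/z')(\eta)}{e^{ix}-w(\eta)}\,w'(\eta)\dd\eta.
\]
This is a Cauchy integral over $w(\Ss)$ with H\"older continuous density, so $Z_\zeta[\varphi]$
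extends continuously to $\overline{\Omega^+}$ and to $\overline{\Omega^-}$.

Since $|2\sin(x/2)|\ge|x_2|$, the kernel $m$ is locally bounded. By dominated convergence,
$Z_m[\psi]$ is continuous on $\Ss\times\RR$ for every $\psi\in\rL^1(\Ss)$. The same holds for
$Z_\ell[\varphi]$: substitute $\eta\mapsto x_1-\eta$ and use that $\ell(\eta)\le\ell(\eta+iy)\le C$
for bounded $y$.

It remains to consider the gradients off $\Gamma$. For real $\varphi$ we have
$(\partial_1-i\partial_2)Z_\ell[\varphi]=Z_\zeta[\varphi]$. Moreover,
$\partial_2m=\zeta+i\partial_1m$, and hence
\[
\frac{\mathrm{d}}{\mathrm{d}\eta}\,m(x-z(\eta))
=-z'(\eta)\,\partial_1m(x-z(\eta))-f'(\eta)\,\zeta(x-z(\eta)).
\]
Multiplying by $\varphi/z'$ and integrating by parts, we find
\[
\partial_1Z_m[\varphi]=Z_m[(\varphi/z')']-Z_\zeta[f'\varphi/z'],\qquad
\partial_2Z_m[\varphi]=Z_\zeta[\varphi]+i\partial_1Z_m[\varphi].
\]
As $(\varphi/z')'\in\rL^2(\Ss)$ and $f'\varphi/z'\in\rH^1(\Ss)$, all these derivatives extend
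continuously to $\overline{\Omega^\pm}$.
\end{proof}

\end{document}
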